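\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Quasitoric manifolds with $\beta_2\le 3$]{Smooth rigidity and finiteness for quasitoric manifolds with the second Betti number at most $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Park and Suh proved that a quasitoric manifold with $\beta_2=2$ is determined up to homeomorphism by its cohomology ring. We prove that for $\beta_2=3$, in every dimension and over every polytope, the cohomology ring leaves only finitely many diffeomorphism types. For $\beta_2=2$ we prove that every cohomology ring isomorphism is induced by a diffeomorphism. Both results hold among all simply connected closed manifolds with an effective smooth action of a half-dimensional torus and with cohomology generated in degree two.
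\end{abstract}
\maketitle

\section{Introduction}
Davis and Januszkiewicz \cite{DJ} studied closed $2n$-manifolds on which the torus $\T^n$ acts locally as it does on $\C^n$, with a simple polytope as the quotient. These are the \emph{quasitoric manifolds}, and they include all non-singular projective toric varieties. A quasitoric manifold is simply connected, its integral cohomology ring is generated in degree two, and its polytope has $n+\beta_2$ facets.

When $\beta_2=2$, the cohomology ring determines the homeomorphism type. This is the main theorem of Choi, Park and Suh \cite{CPS}; the toric case is due to Choi, Masuda and Suh \cite{CMS}. Choi and Park \cite{CP} later realized each ring isomorphism by a homeomorphism, and by a diffeomorphism in the toric case. When $\beta_2=3$, Hasui \cite{Has15,Has17} proved rigidity in real dimension $6$ and over dual cyclic polytopes.

Our aim is to treat $\beta_2=3$ with no restriction on the dimension or the polytope, and to sharpen the case $\beta_2=2$. We do not need to assume that the actions are quasitoric. Let $\cM_k$ be the class of simply connected closed smooth manifolds $M$, of any even dimension $2n$, which admit an effective smooth $\T^n$-action and whose integral cohomology ring is generated by $H^2(M)\cong\Z^k$.

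\begin{theorem}\label{two}
Every graded ring isomorphism between the cohomology rings of two manifolds in $\cM_2$ is induced by a diffeomorphism.
\end{theorem}

The corresponding statement for homeomorphisms follows from \cite{CP} and the work of Wiemeler \cite{W1}. He also showed that equivariantly homeomorphic quasitoric manifolds are diffeomorphic \cite{W2}. What Theorem~\ref{two} adds is the smooth realization of every isomorphism, for arbitrary actions. Our main theorem is the following.

\begin{theorem}\label{main}
For every graded ring $H$, there are only finitely many diffeomorphism types of manifolds $M\in\cM_3$ with $H^*(M)\cong H$. In particular, quasitoric manifolds with $\beta_2=3$, and non-singular complete toric varieties of Picard number $3$, are determined by their cohomology rings up to finitely many diffeomorphism types.
\end{theorem}

These results belong to the \emph{cohomological rigidity problem} of Masuda and Suh \cite{MS}. Its answer is negative in general: Fu, Gong, Ivanov and Li \cite{FGIL} found quasitoric manifolds with $\beta_2=4$ that have isomorphic cohomology rings and different homotopy types. Finiteness is the natural substitute. It is known when the Pontrjagin classes are prescribed together with the ring \cite{Sul,KT}, and prescribing $p_1$ suffices if any two facets meet \cite{W2}. For Bott manifolds, Choi, Masuda and Murai \cite{CMM} showed that the ring determines the Pontrjagin classes.

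Theorem~\ref{main} assumes nothing about characteristic classes. The difficulty is that one ring can carry infinitely many characteristic functions. We pass to their Zariski closure and differentiate the Pontrjagin class along it. This method does not give uniqueness or an explicit bound when $\beta_2=3$, and it does not show that every ring isomorphism preserves the Pontrjagin class. We do not know whether finiteness holds for $\beta_2=4$.

Section~\ref{sec:pre} reduces both theorems to standard models, and Section~\ref{sec:two} treats $\beta_2=2$. In Section~\ref{sec:three} we set up the method for $\beta_2=3$ and reduce to two kinds of polytopes, which occupy Sections~\ref{sec:prod} and~\ref{sec:pent}. The proofs are completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}
Let $P$ be a simple $n$-polytope with $m=n+k$ facets, let $K$ be the dual simplicial sphere on $\{1,\dots,m\}$, and let $\Lambda\cong\Z^k$. A \emph{weight system} on $K$ is a tuple $\ell=(\ell_1,\dots,\ell_m)\in\Lambda^m$ such that $(\ell_i)_{i\notin\sigma}$ is a basis of $\Lambda$ for every maximal simplex $\sigma$. It is the Gale dual of a characteristic function. The torus $\T_\Lambda=\Hom(\Lambda,S^1)$ acts freely, with weights $\ell_i$, on the moment angle manifold $\cZ_P\subset\C^m$. The quotient $N(\ell)$ is a smooth quasitoric manifold, and
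\begin{equation}\label{ring}
H^*(N(\ell))=\Sym\Lambda/I,\qquad p(N(\ell))=\prod_i(1+\ell_i^2),
\end{equation}
where the \emph{ideal} $I$ of the system is generated by the products $\prod_{i\in\sigma}\ell_i$ over the minimal non-faces $\sigma$. This ring is torsion-free. See \cite{DJ,BP}. We change the signs of the $\ell_i$ freely. The word \emph{degree} will mean polynomial degree. For a list $A$ of vectors, $F_A$ denotes their product.

Let $M\in\cM_k$. Its Euler characteristic is positive, so the action has a fixed point. Masuda and Panov \cite{MP} prove the following. The action is locally standard, and its orbit space $Q$ is acyclic. The nerve $K$ of the characteristic submanifolds $M_1,\dots,M_m$ is a Gorenstein$^*$ complex. The equivariant cohomology is the face ring of $K$, and $H^*(M)$ is its quotient by the usual linear forms. Thus the classes $\ell_i\in\Lambda=H^2(M)$ dual to the $M_i$ satisfy the basis condition above, and $H^*(M)=\Sym\Lambda/I$.

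For $k=2,3$ the possible complexes are known \cite{BH,Kam}; see also \cite[Appendix]{Kat}. If $k=2$, the vertex set is the disjoint union of the two minimal non-faces. If $k=3$, then for some $s\ge1$ the vertices are partitioned into non-empty sets $A_i$, $i\in\Z/(2s+1)$, and
\begin{equation}\label{gale}
\text{the minimal non-faces are the sets } A_{i+1}\cup\dots\cup A_{i+s}.
\end{equation}
All these complexes are polytopal \cite[Chapter 6]{G}, so $N(\ell)$ is defined. We use the same letter for a set of vertices and for its list of weights.

\begin{proposition}\label{model}
If $M\in\cM_2\cup\cM_3$ has weight system $\ell$, then $M$ is diffeomorphic to $N=N(\ell)$.
\end{proposition}
\begin{proof}
For $n=2$ this is contained in the equivariant classification of \cite{OR}. Let $n\ge3$.

We first construct a map $f\colon M\to N$. Let $\lambda_i$ be the circle fixing $M_i$, parametrized so that it acts on the normal bundle with weight one. These circles define $\lambda\colon\T^m\to\T^n$, with kernel $\T_\Lambda$. Let $E_i$ be an equivariant Hermitian line bundle with an invariant section vanishing transversally exactly along $M_i$. Let $E\to M$ be the principal $\T^m$-bundle of unit vectors in the $E_i$.

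For a character $u$ of $\T^n$, the bundle $\bigotimes_iE_i^{\langle u,\lambda_i\rangle}$ has equivariant Chern class $u$, so it is isomorphic to $M\times\C_u$ \cite{HY}. Applying this to a basis of characters, we obtain $\theta\colon E\to\T^n$ with $\theta(get)=g\theta(e)\lambda(t)$ for $g\in\T^n$ and $t\in\T^m$. The action $t*e=\lambda(t)et^{-1}$ preserves $\cZ=\theta^{-1}(1)$, and $\cZ/\T_\Lambda=M$. The coordinates of the sections give a $\T^m$-map from $\cZ$ to
\[
\Omega=\{v\in\C^m:\{i:v_i=0\}\in K\}.
\]
There is a smooth $\T^m$-retraction $\Omega\to\cZ_P$ which multiplies the coordinates by positive functions \cite[Chapters 5 and 6]{BP}. Dividing by $\T_\Lambda$ gives a smooth $\T^n$-map $f\colon M\to N$. It preserves isotropy groups and is an isomorphism on the normal spaces of the orbit type strata. Since $f^*\ell_i=\ell_i$, it is a homotopy equivalence.

Invariant functions separate orbits, and they detect the tangent directions of a stratum transverse to the orbits. The map $f$ is injective on each orbit and detects the remaining directions. By compactness there is an invariant smooth map $j\colon M\to\R^q$ such that $(f,j)$ embeds $M$ in $N\times\R^q$. Every isotropy group acts trivially on the corresponding fiber of the normal bundle, so this bundle is pulled back from $Q$. The space $Q$ is acyclic, and it is simply connected because $M$ is. Hence $Q$ is contractible and the normal bundle has an invariant framing.

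The resulting Pontrjagin--Thom map $N\times S^q\to S^q$ is invariant, so it factors through $P\times S^q$. Its degree on a fiber $S^q$ is $\pm\deg f$, and we choose the framing to make this $1$. As $P$ is contractible, the map is homotopic to the projection. Making the homotopy transverse to $0$, non-equivariantly, we get a normal cobordism between $f$ and the identity of $N$. By the Browder--Novikov theorem \cite{Bro}, normally cobordant homotopy equivalences onto a simply connected closed manifold of even dimension at least $6$ have diffeomorphic sources.
\end{proof}

\section{Quasitoric manifolds with $\beta_2=2$}\label{sec:two}
A weight system of rank two is a pair of lists $A,B$, each of length at least two, with $\det(u,v)=\pm1$ for all $u\in A$ and $v\in B$. Let $V_A$ be the representation with weights $A$, and let $\Sph_A$ be its unit sphere. The associated manifold is $(\Sph_A\times\Sph_B)/\T_\Lambda$.

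Call two systems \emph{equivalent} if these products of spheres are $\T_\Lambda$-equivariantly diffeomorphic. Then there is a diffeomorphism of the quotients inducing the identity of $\Lambda$. Changing signs, reordering a list and interchanging the lists are equivalences.

A \emph{direction} is a vector up to sign. If $B$ has two directions $v,v'$, then every $u\in A$ is $(\pm v\pm v')/\det(v,v')$. If $A$ also has two directions, their determinant is $\pm2/\det(v,v')$. Hence, up to interchanging the lists, there are two types of systems, as in \cite{CPS}:
\begin{enumerate}
\item[(I)] $A$ has only one direction;
\item[(II)] for some basis $e_1,e_2$, the directions of $A$ are $e_1,e_2$ and those of $B$ are $e_1\pm e_2$.
\end{enumerate}
The next lemma combines the vector bundle argument of \cite{CMS} with the use of quaternions in \cite{CPS}.

\begin{lemma}\label{share}
Two systems $(A,B)$ and $(A,B')$ with the same ideal are equivalent.
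\end{lemma}
\begin{proof}
We have $|B|=|B'|$ and $F_{B'}\equiv\pm F_B$ modulo $F_A$.

Suppose that $A$ has one direction $x$. Write $B=(y+c_jx)_j$ and $B'=(y+c'_jx)_j$. If $|B|<|A|$, then $B=B'$. Otherwise the bundles $\bigoplus\mathcal O(c_j)$ and $\bigoplus\mathcal O(c_j')$ over $\CP^{|A|-1}$ are in the stable range and have equal Chern classes, so they are isomorphic \cite{Pet}. A smooth unitary isomorphism lifts to an equivalence.

Suppose that $A$ has more than one direction. We may assume that $B\cup B'$ has exactly two directions $v_1,v_2$, and that the multiplicities of $v_1$ in $B$ and $B'$ differ by $q>0$. The directions of $A$ are $v_1\pm v_2$ or $(v_1\pm v_2)/2$. Since $F_A$ divides the square-free form $v_1^q\pm v_2^q$, we get $|A|=2$, and $q$ is even.

If $A=(v_1-v_2,v_1+v_2)$, then $\Sph_A$ is the group of unit quaternions with the action $t\cdot h=v_1(t)hv_2(t)^{-1}$. Left multiplication by $h$ gives an equivariant bundle isometry
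\[
\Sph_A\times V_{(v_2,v_2)}\to\Sph_A\times V_{(v_1,v_1)}.
\]
In the other case we pull this isometry back by the map which squares both coordinates of $\Sph_A$ and normalizes. Applying it $q/2$ times proves the lemma.
\end{proof}

\begin{proposition}\label{ranktwo}
Any two weight systems of rank two with the same ideal are equivalent.
\end{proposition}
\begin{proof}
By Lemma~\ref{share} and unique factorization, it is enough that one of $F_A,F_B$ be proportional to one of $F_{A'},F_{B'}$. This holds if $|A|\ne|B|$, since the relation of lowest degree is unique. So let all four lists have length $d$, and suppose that their products are four distinct members of the pencil $I_d$.

\textbf{CASE 1: $d\ge3$.} If both systems have type (I), then $F_B=\alpha x^d+\beta x'^d$ with $\alpha\beta\neq0$. Such a form has a non-real zero, which is impossible.

So let $(A,B)$ have type (II). The map $F_A/F_B\colon\CP^1\to\CP^1$ has total ramification $2d-2$. The fibers over $0$ and $\infty$ account for $2d-4$, and the second system accounts for at least $\min(d-1,2d-4)$. Hence $d=3$, and there is a real critical point outside these two fibers. After a signed permutation of $e_1,e_2$, the map is $\pm t^2/((t+1)^2(t-1))$. Its remaining critical points are the roots of $t^2-t+2$, which are not real. This is a contradiction.

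\textbf{CASE 2: $d=2$.} A pencil of type (II) contains no square of a real linear form. Thus if one system has type (II), so has the other. The bases $e_1,e_2$ and $e_1',e_2'$ are then orthonormal for the same definite intersection form, so $F_A=\pm F_{A'}$.

If both have type (I), Lemma~\ref{share} lets us replace the first system by $A=(x,x)$, $B=(y,y+cx)$ with $c\in\{0,1\}$, and the second likewise. The squares in the pencil are $x^2$ and $(2y+cx)^2$. If $c=0$, then $F_{A'}=F_B$, and the case $c'=0$ is symmetric. If $c=c'=1$, then $4F_B=x'^2-x^2=-4F_{B'}$. In each case Lemma~\ref{share} applies.
\end{proof}

We shall also use the following fact, for which we give a short proof; compare \cite{CP}.

\begin{lemma}\label{aut}
The cohomology ring of a quasitoric manifold with $\beta_2\le2$ has finitely many graded automorphisms.
\end{lemma}
\begin{proof}
Let $\beta_2=2$. By Poincar\'e duality, the binary form $h\mapsto\langle h^n,[N]\rangle$ has at least two zeros in $\CP^1$. They are permuted by the automorphisms. Their stabilizer in $\GL(\Lambda)$ is finite unless there are exactly two zeros $[u],[v]$ and these are conjugate over a real quadratic field.

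In that case $I\otimes\R=(u^d,v^d)$ with $n=2d-2$. The rational form $F_A$ is $\alpha u^d+\beta v^d$ with $\alpha\beta\ne0$, and all its zeros are real, so $d=n=2$. But a unimodular symmetric bilinear form of rank two is definite or has rational isotropic lines.
\end{proof}

\section{Quasitoric manifolds with $\beta_2=3$}\label{sec:three}
Fix $\Lambda\cong\Z^3$, a complex $K$ as in \eqref{gale}, and an ideal $I$. Put $H=\Sym\Lambda/I$. This section and the next two prove the following.

\begin{theorem}\label{pont}
As $\ell$ ranges over the weight systems on $K$ with ideal $I$, the pairs $(H,p(N(\ell)))$ fall into finitely many isomorphism classes.
\end{theorem}

We shall divide the systems into finitely many sets, each of which either meets finitely many $\GL(\Lambda)$-orbits or has constant Pontrjagin class. Computations with ideals take place in $S=\Sym(\Lambda\otimes\C)$, and sublattices are complexified when needed. By \eqref{ring}, the Pontrjagin class is determined by the sums $\sum_i\ell_i^{2j}$ modulo $I$.

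Call a set $\cF\subset\Lambda^m$ of systems with ideal $I$ a \emph{family} if its Zariski closure $\overline{\cF}\subset(\Lambda\otimes\C)^m$ is irreducible and is smooth at every point of $\cF$. By induction on the dimension of the closure, every set of systems with ideal $I$ is a finite union of families.

A \emph{variation} is a tangent vector $(\delta\ell_i)$ to $\overline{\cF}$ at a point of $\cF$. We extend $\delta$ to products of weights by the Leibniz rule. Membership in $I$ is a closed linear condition, so
\begin{equation}\label{var}
\delta\Bigl(\prod_{i\in\sigma}\ell_i\Bigr)\in I\quad\text{for every non-face }\sigma.
\end{equation}
A rational map on $\overline{\cF}$ which is defined on $\cF$, and whose derivative kills every variation, is constant.

Call three lists $A,B,C$ a \emph{basic triple} if every choice of one vector from each is a basis of $\Lambda$. Then $F_A,F_B,F_C$ have no common zero except the origin, so they form a regular sequence in any order.

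\begin{lemma}\label{newton}
Let $A,B,C$ be a basic triple, let $J=(F_B,F_C)$, and let $j\ge1$.
\begin{enumerate}
\item If $A',B,C$ is basic, $|A'|=|A|$ and $F_{A'}\equiv F_A$ modulo $J$, then $\sum_{v\in A'}v^{2j}\equiv\sum_{v\in A}v^{2j}$ modulo $J$.
\item If $B=(x,\dots,x)$, $\delta v\in\C x$ for all $v\in A$, and $\delta F_A\in J$, then $\sum_{v\in A}v^{2j-1}\delta v\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complete intersection $J$ is unmixed. Its minimal primes are generated by the planes $U$ spanned by a vector of $B$ and a vector of $C$. Localization shows that the corresponding primary component is $J_U=(F_{B\cap U},F_{C\cap U})$. It suffices to argue modulo each $J_U$.

If $z$ generates $\Lambda/U$, then $S/J_U=R[z]$ for a quotient $R$ of $\Sym U$. After changing signs, all vectors of $A$ and $A'$ lie in $z+U$. Their products are then monic, and hence equal in $R[z]$. Newton's identities give (1), since even powers are not affected by the signs. The same argument for the vectors $v+\epsilon\delta v$ over $\C[\epsilon]/(\epsilon^2)$ gives (2), because $x\in U$.
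\end{proof}

Suppose now that $s\geq2$. By \eqref{gale}, three distinct lists $A_i$ form a basic triple whenever the three cyclic gaps between their indices are at most $s$. A \emph{transversal} is a choice of one vector $v_i$ from each $A_i$. We write $[ijk]=\det(v_i,v_j,v_k)$.

The systems in which these determinants are bounded by a fixed constant, for all transversals, form finitely many $\GL(\Lambda)$-orbits. Indeed, a fixed transversal has bounded coordinates in a basis chosen from it. Any further vector of $A_i$ has bounded coordinates in a basis chosen from the $v_j$ with $j\ne i$.

The next lemma therefore proves Theorem~\ref{pont} for $s\ge3$. The bound on $s$ is due to Erokhovets \cite{Ero}, and the case of seven facets is classified in \cite{Has15}.

\begin{lemma}\label{hept}
If $s\ge3$, then $s=3$ and $|[ijk]|\le3$ for every transversal.
\end{lemma}
\begin{proof}
Any two of the $v_i$ belong to a common basis, so they are distinct and nonzero modulo $2$. Thus $2s+1=7$, and the $v_i$ reduce to the points of the Fano plane. By the condition on gaps, the line through $i$ and $i+3$ is $\{i,i+1,i+3\}$ or $\{i,i+2,i+3\}$. The first choice for $i$ excludes the second for $i+1$, so the choice is the same for all $i$. After a reflection of the indices, the lines are the sets $\{i,i+1,i+3\}$, and all other determinants are odd.

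The Pl\"ucker relations give
\begin{align*}
[023][045]&=\pm[024][035]\pm[025][034],\\
[023][056]&=\pm[025][036]\pm[026][035].
\end{align*}
All determinants on the right are $\pm1$, except $[026]$. The first relation gives $|[045]|\le2$, and rotation of the indices gives $|[026]|\le2$. The second then bounds the odd numbers $[023]$ and $[056]$ by $3$ in absolute value. Every triple with a gap greater than $3$ is a rotation of $045$, $023$ or $056$.
\end{proof}

\section{Quasitoric manifolds over a product of three simplices}\label{sec:prod}
Here $s=1$. Write the basic triple as $A_1,A_2,A_3$, and put $F_i=F_{A_i}$. Each $F_i$ has degree at least two. Call a set $J$ of indices \emph{closed} if $\bigcup_{j\in J}A_j$ spans a lattice of rank $|J|$. Call the system \emph{irreducible} if no proper non-empty set is closed. We use the same words in ranks one and two. Closed sets correspond to the fibrations studied by Dobrinskaya \cite{D}.

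\begin{lemma}\label{irr}
In rank at most three, the irreducible systems with given lengths form finitely many orbits under the general linear group of the lattice.
\end{lemma}
\begin{proof}
Choose $e_i\in A_i$ as a basis, and write each $v\in A_i$ as $\pm(e_i+\sum_{j\ne i}a_{vj}e_j)$. Draw an arrow $i\to j$ for each nonzero $a_{vj}$. By irreducibility, every arrow lies on a directed cycle of length two or three.

Choose one vector from each list. The resulting matrix $(a_{ij})$ has diagonal entries $1$ and principal minors $\pm1$. Thus $a_{ij}a_{ji}\in\{0,2\}$ for $i\ne j$. In rank three, the numbers $a_{12}a_{23}a_{31}$ and $a_{13}a_{32}a_{21}$ therefore have bounded product and bounded sum. So each nonzero $a_{vj}$ divides a nonzero integer of bounded size.
\end{proof}

\begin{lemma}\label{flag}
If $J$ is closed for all members of a family, then the span $U$ of $\bigcup_{j\in J}A_j$ is constant on the family. Moreover, $I\cap\Sym U$ is generated by the $F_j$ with $j\in J$.
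\end{lemma}
\begin{proof}
Put $R=\Sym U/(F_j:j\in J)$, and let the $z_i$ lift a basis of $\Lambda/U$. By Nakayama's lemma and a count of dimensions, $S/I$ is a free $R$-module with a basis containing $1$ and the $z_i$. This proves the second assertion.

Along a variation, the derivative of $U$ in the Grassmannian is given by linear forms $\partial_i$ on $U$, with $\delta v\equiv\sum_i\partial_i(v)z_i$ modulo $U$ for $v\in\bigcup_{j\in J}A_j$. Extend the $\partial_i$ to derivations of $\Sym U$. For $j\in J$ we have $\delta F_j\in\sum_iz_i\partial_iF_j+\Sym U$. By \eqref{var} and freeness, $\partial_iF_j=0$ in $R$, so $\partial_i$ descends to $R$. If $\partial_iu=1$ for some $u\in U$, then differentiating the lowest vanishing power of $u$ gives a contradiction. Hence all $\partial_i$ vanish.
\end{proof}

\begin{proposition}\label{prod}
Theorem~\ref{pont} holds for $s=1$.
\end{proposition}
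\begin{proof}
By Lemma~\ref{irr} we need only consider reducible systems. For each one, choose a maximal chain $\emptyset=J_0\subset\dots\subset J_r=\{1,2,3\}$ of closed sets, with spans $U_t$. After a finite subdivision, Lemma~\ref{flag} lets us assume that the $J_t$ and the $U_t$ are the same for all systems.

The lists indexed by $J_t\setminus J_{t-1}$ induce an irreducible system of rank at most two in $U_t/U_{t-1}$. Its ideal is the image of $I\cap\Sym U_t$, which is fixed. By Lemmas~\ref{irr} and~\ref{aut} there are finitely many such systems. So we may assume that the induced systems are fixed too.

Take two systems $(A_i)$ and $(A_i')$ with these data. Number the indices so that each $J_t$ is an initial segment and $\deg F_i$ is non-decreasing on $J_t\setminus J_{t-1}$. For $i$ in this set, write $F_i'-F_i=\sum_{j\in J_t}h_jF_j$ homogeneously in $\Sym U_t$. For $j>i$ the coefficient $h_j$ is a constant. Reduction modulo $U_{t-1}$ gives a relation among the members of a regular sequence, so these constants vanish. Thus
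\[
F_i'\equiv F_i\pmod{(F_1,\dots,F_{i-1})}.
\]
Replace $A_i$ by $A_i'$ for $i=3,2,1$ in turn. Each intermediate triple is basic, because its matrices are block triangular and the diagonal blocks are unchanged. Its ideal is still $I$. By Lemma~\ref{newton}(1), no step changes the Pontrjagin class.
\end{proof}

\section{Quasitoric manifolds of pentagonal type}\label{sec:pent}
Here $s=2$, and $A_i,A_{i+1},A_{i+3}$ is a basic triple for each $i\in\Z/5$. We first show that a system with a large determinant resembles Batyrev's normal form for toric varieties of Picard number three \cite{Bat}.

\begin{lemma}\label{normal}
Suppose that some transversal has a determinant of absolute value at least $5$. After a rotation of the indices and changes of sign, there is a basis $x\in A_0$, $y\in A_1$, $z\in A_2$ such that
\begin{enumerate}
\item every vector of $A_0$ equals $x$;
\item every vector of $A_1\cup A_4$ has the form $y+jx$ with $|j|\le2$;
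\item every vector of $A_2\cup A_3$ has the form $z+\varepsilon y+tx$ with $|\varepsilon|\le2$ and $t\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a transversal put $g_i=|[i-1,i,i+1]|$. All other determinants are $\pm1$, so the Pl\"ucker relations give $|g_{i-1}g_{i+1}-g_i|=1$. Suppose that no $g_i$ vanishes and that $g_1$ is the largest. Then $g_0,g_2\ge g_1-1$, so $(g_1-1)^2\le g_1+1$ and $g_1\le3$. Hence, if some $g_i\ge4$, then up to rotation
\begin{equation}\label{pattern}
(g_0,\dots,g_4)=(0,1,g,g',1),\qquad |g-g'|=1,\quad g,g'\ge3.
\end{equation}

Rotate so that the given transversal has this form; then $g,g'\ge4$. The vectors $v_4,v_0,v_1$ span a direct summand $U$ of rank two, and any two of them form a basis of $U$. Replacing $v_0$, $v_1$ or $v_4$ by another vector of its list leaves $(g_2,g_3)$, $(g_3,g_4)$ or $(g_1,g_2)$ unchanged, respectively. By \eqref{pattern} we still have $g_0=0$. So $A_4\cup A_0\cup A_1\subset U$.

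We can now arrange that $A_2\cup A_3\subset v_2+U$. Then $u=v_3-v_2$ forms a basis of $U$ with each vector of $A_0$. If $A_0$ had two directions, they would be $v_1\pm v_4$. This would force $u\in\{\pm v_1,\pm v_4\}$ and $g_2\le1$. This proves (1). Take $(x,y,z)=(v_0,v_1,v_2)$. The basic triples show that $j$ differs by $\pm1$ between $A_1$ and $A_4$, and that $\varepsilon$ differs by $\pm1$ between $A_2$ and $A_3$. This gives (2) and (3).
\end{proof}

It remains to study a family $\cF$ of systems of this form in which all the coefficients $j$ and $\varepsilon$ are fixed. The basis $x,y,z$ and the coefficients $t$ may vary. Put $U=\langle x,y\rangle$. Denote the products of $A_0,\dots,A_4$ by $X,Y,Z,T,W$, and their degrees by $a,b,c,d,e$. Then
\[
I=(XY,\,YZ,\,ZT,\,TW,\,WX).
\]
Here $X=x^a$, $Y$ and $W$ lie in $\Sym U$, while $Z$ and $T$ are monic in $z$. The sequences
\begin{equation}\label{reg}
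(X,Y,T),\quad(X,Z,T),\quad(X,Z,W),\quad(X,W,T),\quad(X,Y,Z)
\end{equation}
are regular, since none has a common zero other than the origin. The reflection of the indices interchanges $Y$ with $W$ and $Z$ with $T$.

\begin{lemma}\label{shear}
If $\max(c,d)\ge2$, then every variation vanishes on $A_4\cup A_0\cup A_1$ and takes values in $\C x$ on $A_2\cup A_3$.
\end{lemma}
\begin{proof}
By symmetry let $d\ge2$.

\textbf{STEP 1: $U$ is constant.} Let $\partial$ be the linear form on $U$ with $\delta x\equiv(\partial x)z$ and $\delta y\equiv(\partial y)z$ modulo $U$, extended to a derivation of $\Sym U$. Both $\delta(XY)$ and $\delta(XW)$ lie in $I\subset(XW,Y,T)$. Cancelling $X$ by \eqref{reg} in the first of these gives $\delta Y\in(W,Y,T)$. Since $T$ is monic of degree at least two in $z$, we may compare the coefficients of $z$. We obtain $\partial Y\in(W,Y)$ and $\partial(XW)\in(XW,Y)$. For reasons of degree,
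\[
W\mid\partial Y,\qquad Y\mid\partial(XW).
\]
Suppose that $\partial\ne0$. If $\partial x=0$, then $\partial Y$ and $\partial W$ are nonzero, and we get both $e<b$ and $b<e$. If $\partial x\ne0$, then $Y$ divides the nonzero form $a(\partial x)W+x\partial W$, so $b\le e$. Hence $\partial Y=0$, which means that $Y=y^b$ and $\partial y=0$. But $XW\equiv\pm x^{a+e}$ modulo $y$, so $y$ does not divide $\partial(XW)$. Thus $\partial=0$.

\textbf{STEP 2: $x$ is constant.} From $\delta(XY)\in I\subset(X,T,YZ)$ and \eqref{reg} we get $\delta X\in(X,Z,T)$, and then $\delta x\in(x,Z,T)$. As $\delta x\in U$ and $d\ge2$, this gives $\delta x\in\C x$. So the line spanned by $x$ is constant.

The generators $x,y,z$ of the fixed infinite cyclic groups $\Z x$, $U/\Z x$, $\Lambda/U$ each take at most two values. By irreducibility they are constant. Therefore, for some $\nu,\rho\in\C$,
\[
\delta x=0,\qquad\delta y=\nu x,\qquad\delta z\equiv\rho y\pmod x.
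\]

\textbf{STEP 3: $\rho=0$.} Denote reduction modulo $x$ by a bar and partial derivatives by subscripts. If $\rho\ne0$, then \eqref{var} for $YZ$ and $TW$ gives
\[
y^{b+1}\bar Z_z,\ y^{e+1}\bar T_z\in(y^b\bar Z,\ \bar Z\bar T,\ y^e\bar T).
\]
The first element is not divisible by $\bar Z$, so $b+c\ge d+e$. The second gives the opposite inequality. By their degrees in $z$, both elements are then constant linear combinations of $y^b\bar Z$ and $y^e\bar T$. Setting $y=1$, we obtain a space of polynomials of dimension at most two which is closed under differentiation and contains a polynomial of degree $d\ge2$. This is impossible.

\textbf{STEP 4: $\nu=0$.} We claim that
\begin{equation}\label{colon}
hX\in I\quad\Longrightarrow\quad h\in(Y,W,ZT).
\end{equation}
The ideal $J=(YZ,ZT,TW)$ has height two and is generated by the maximal minors of
$\left(\begin{smallmatrix}T&Y&0\\0&W&Z\end{smallmatrix}\right)$.
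By the Hilbert--Burch theorem it is unmixed. Its zero set is the union of those of $(Y,T)$, $(Z,T)$ and $(Z,W)$. Hence $X$ is a non-zero-divisor modulo $J$, by \eqref{reg}. Since $I=X(Y,W)+J$, the claim follows.

By Step 3, $\delta(YZ)=xh$ with $h\equiv\nu Y_yZ$ modulo $Y$. So $\nu Y_yZ\in(Y,W,ZT)$ by \eqref{colon}. Comparing degrees in $z$ gives $\nu Y_y\in(Y,W)$. In the same way $\nu W_y\in(Y,W)$. One of the nonzero forms $Y_y,W_y$ has degree less than $\min(b,e)$, so $\nu=0$.
\end{proof}

\begin{proposition}\label{const}
If $\max(c,d)\ge2$, the Pontrjagin class is constant on $\cF$.
\end{proposition}
\begin{proof}
Fix $j\ge1$ and a variation, and put
\[
\pi_Z=\sum_{v\in A_2}v^{2j-1}\delta v,\qquad\pi_T=\sum_{v\in A_3}v^{2j-1}\delta v.
\]
By Lemma~\ref{shear} it suffices to prove that $\pi_Z+\pi_T\in I$. By \eqref{var} there is a homogeneous identity
\begin{equation}\label{ZT}
T\delta Z+Z\delta T=h_1TW+h_2YZ+h_3XY+h_4XW.
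\end{equation}
No multiple of $ZT$ occurs, as one sees by setting $x=y=0$.

For a Laurent series $\phi\in(\Sym U)((z^{-1}))$, let $\Theta(\phi)\in S$ be the coefficient of $w^{-1}$ in $(z-w)^{2j-1}\phi(w)$. The map $\Theta$ is $\Sym U$-linear, and $\Theta(1/(z+u))=(z+u)^{2j-1}$ for $u\in U$. Hence $\pi_Z=\Theta(\delta Z/Z)$ and $\pi_T=\Theta(\delta T/T)$. Dividing \eqref{ZT} by $ZT$ and applying $\Theta$, we find
\begin{equation}\label{sum}
\pi_Z+\pi_T\equiv W\,\Theta(h_1/Z)+Y\,\Theta(h_2/T)\pmod{(XY,XW)}.
\end{equation}

By \eqref{ZT} and \eqref{reg}, the form $\delta Z-h_1W$ is a constant multiple of $Z$ modulo $X$. Setting $x=y=0$ shows that the constant is zero. Consequently
\begin{equation}\label{modX}
\pi_Z\equiv W\,\Theta(h_1/Z)\pmod X.
\end{equation}

Next, $Y\delta Z=\delta(YZ)\in I\subset(X,T,YZ)$. So $\delta Z$ is a constant multiple of $Z$ modulo $(X,T)$. At a nonzero common zero of $x$ and $T$ we have $\delta Z=0$ and $Z\ne0$, so $\delta Z\in(X,T)$. Lemma~\ref{newton}(2), applied to $A_2,A_0,A_3$, now gives $\pi_Z\in(X,T)$.

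By \eqref{modX} and the regularity of $(X,W,T)$, it follows that $\Theta(h_1/Z)\in(X,T)$. Thus the first term on the right of \eqref{sum} lies in $(WX,WT)\subset I$. By symmetry the second lies in $(YX,YZ)\subset I$.
\end{proof}

\begin{proposition}\label{small}
If $c=d=1$, then $\cF$ meets finitely many $\GL(\Lambda)$-orbits or has constant Pontrjagin class.
\end{proposition}
\begin{proof}
If $a=b=e=1$, the manifolds have dimension four, and $p_1$ is determined by $H$ through the signature theorem. We exclude this case.

We have $Z=z$ and $T=z+u$ with $u=\pm y+tx$, and the orbit of a member of $\cF$ is determined by $t$. After discarding finitely many values of $t$, we may assume that $u$ is not proportional to any vector of $A_4\cup A_0\cup A_1$. By symmetry we may also assume that either $e\ge2$, or $b=e=1$ and $a\ge2$.

We show that $z$ is constant. Work in $S/(z)=\Sym U$, where the image of $I$ is $(XY,XW,uW)$. If $e\geq2$, then \eqref{var} for $ZT$ gives $u\,\delta z\in\C XY$, and $u$ does not divide $XY$. If $b=e=1$ and $a\ge2$, then \eqref{var} for $YZ$ gives $y\,\delta z\in\C uW$, and $y$ does not divide $uW$. In both cases $\delta z\equiv0$ modulo $z$. Hence the line spanned by $z$ is constant, and so is its generator $z$.

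The integral ring $H'=H/\Ann(z)$ is therefore the same for all members of $\cF$. By Poincar\'e duality, it is the cohomology ring of the characteristic submanifold dual to $z$. Reading off the link of the corresponding vertex of $K$, we get
\[
H'=\Z[x,y,z]/(Y,T,XW)=\Z[x,y]/(Y,XW).
\]
The last presentation does not depend on the member of $\cF$. So the images of $(x,y)$ for two members differ by an automorphism of $H'$. By Lemma~\ref{aut}, there are finitely many such images. In the torsion-free ring $H'$ we have $x\ne0$ and $z\pm y+tx=0$. This leaves finitely many values of $t$.
\end{proof}

Lemma~\ref{normal} and Propositions~\ref{const} and~\ref{small} settle the case $s=2$. Together with Lemma~\ref{hept} and Proposition~\ref{prod}, they prove Theorem~\ref{pont}.

\section{Proofs of Theorems~\ref{two} and~\ref{main}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{two}]
By Proposition~\ref{model} we may assume that the manifolds are $N(\ell)$ and $N(\ell')$. Identify their second cohomology groups by the given isomorphism. The two systems then lie in one lattice $\Lambda$ and have the same ideal. Proposition~\ref{ranktwo} provides a diffeomorphism inducing the identity of $\Lambda$. Since $\Lambda$ generates the cohomology ring, this diffeomorphism induces the given isomorphism.
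\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ring $H$ determines the dimension $2n$. If $n=2$, each of the manifolds is a connected sum of copies of $\CP^2$, $\overline{\CP^2}$ and $S^2\times S^2$ by \cite{OR}, and there are finitely many such sums with $\beta_2=3$.

Let $n\ge3$. By Proposition~\ref{model}, each of the manifolds is diffeomorphic to some $N(\ell)$, and so it is formal by a theorem of Panov and Ray \cite{PR}. There are finitely many complexes on $n+3$ vertices. Hence Theorem~\ref{pont} leaves finitely many isomorphism classes of pairs $(H^*(M),p(M))$.

Finally we use the theorem of Sullivan \cite{Sul} and Kreck and Triantafillou \cite[Theorem 2.2]{KT}: among formal simply connected closed smooth manifolds of dimension at least $5$, only finitely many diffeomorphism types share a given integral cohomology ring and given Pontrjagin classes. The result follows.
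\end{proof}

\begin{thebibliography}{CMM15}
\bibitem[Bat91]{Bat} V. V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.
\bibitem[Bro72]{Bro} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.
\bibitem[BH95]{BH} W. Bruns and J. Herzog, \emph{On multigraded resolutions}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 245--257.
\bibitem[BP15]{BP} V. M. Buchstaber and T. E. Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.
\bibitem[CMM15]{CMM} S. Choi, M. Masuda and S. Murai, \emph{Invariance of Pontrjagin classes for Bott manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), 965--986.
\bibitem[CMS10]{CMS} S. Choi, M. Masuda and D. Y. Suh, \emph{Topological classification of generalized Bott towers}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1097--1112.
\bibitem[CP17]{CP} S. Choi and S. Park, \emph{Strong cohomological rigidity of toric varieties}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{147} (2017), 971--992.
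\bibitem[CPS12]{CPS} S. Choi, S. Park and D. Y. Suh, \emph{Topological classification of quasitoric manifolds with the second Betti number $2$}, Pacific J. Math. \textbf{256} (2012), 19--49.
\bibitem[DJ91]{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.
\bibitem[Dob01]{D} N. E. Dobrinskaya, \emph{The classification problem for quasitoric manifolds over a given polytope}, Funktsional. Anal. i Prilozhen. \textbf{35} (2001), no.~2, 3--11.
\bibitem[Ero08]{Ero} N. Yu. Erokhovets, \emph{Buchstaber invariant of simple polytopes}, Russian Math. Surveys \textbf{63} (2008), 962--964.
\bibitem[FGIL26]{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.
\bibitem[Gr\"u03]{G} B. Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, 2003.
\bibitem[Has15]{Has15} S. Hasui, \emph{On the classification of quasitoric manifolds over dual cyclic polytopes}, Algebr. Geom. Topol. \textbf{15} (2015), 1387--1437.
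\bibitem[Has17]{Has17} S. Hasui, \emph{On the cohomology equivalences between bundle-type quasitoric manifolds over a cube}, Algebr. Geom. Topol. \textbf{17} (2017), 25--64.
\bibitem[HY76]{HY} A. Hattori and T. Yoshida, \emph{Lifting compact group actions in fiber bundles}, Japan. J. Math. \textbf{2} (1976), 13--25.
\bibitem[Kam95]{Kam} Y. Kamoi, \emph{On Gorenstein monomial ideals of codimension three}, Rocky Mountain J. Math. \textbf{25} (1995), 1385--1393.
\bibitem[Kat11]{Kat} L. Katth\"an, \emph{On homology spheres with few minimal non faces}, arXiv:1101.4480.
\bibitem[KT91]{KT} M. Kreck and G. Triantafillou, \emph{On the classification of manifolds up to finite ambiguity}, Canad. J. Math. \textbf{43} (1991), 356--370.
\bibitem[MP06]{MP} M. Masuda and T. Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. \textbf{43} (2006), 711--746.
\bibitem[MS08]{MS} M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, Contemp. Math. \textbf{460} (2008), 273--286.
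\bibitem[OR70]{OR} P. Orlik and F. Raymond, \emph{Actions of the torus on $4$-manifolds. I}, Trans. Amer. Math. Soc. \textbf{152} (1970), 531--559.
\bibitem[PR08]{PR} T. Panov and N. Ray, \emph{Categorical aspects of toric topology}, Contemp. Math. \textbf{460} (2008), 293--322.
\bibitem[Pet59]{Pet} F. P. Peterson, \emph{Some remarks on Chern classes}, Ann. of Math. \textbf{69} (1959), 414--420.
\bibitem[Sul77]{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.
\bibitem[Wie15a]{W1} M. Wiemeler, \emph{Torus manifolds and non-negative curvature}, J. London Math. Soc. \textbf{91} (2015), 667--692.
\bibitem[Wie15b]{W2} M. Wiemeler, \emph{Equivariantly homeomorphic quasitoric manifolds are diffeomorphic}, arXiv:1506.07999.
\end{thebibliography}
\end{document}
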